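# The Hamiltonian constraint of general relativity as a momentum map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the vacuum Einstein constraints on a closed three-manifold $\Sigma$ are equivalent to an equivariant momentum map of the group $\mathrm{Diff}(\Sigma)\ltimes C^\infty(\Sigma)$. The equivalence is an invertible, nonlocal recombination which leaves the diffeomorphism constraint unchanged. It is defined on an open subset of the ADM phase space and uses neither matter nor additional variables. It applies to every spacetime containing a Cauchy surface of constant mean curvature $\tau_0$ with $\tau_0^2>3\Lambda$. Symmetries are allowed, and so are Cauchy surfaces far from constant mean curvature. On the constraint set the group acts globally and properly, and its orbits are the gauge equivalence classes.

## 1 Introduction

When the constraints of a gauge theory form a momentum map, its space of physical states is a symplectic quotient. The Gauß constraint of Yang–Mills theory is of this kind, and so is the diffeomorphism constraint $\mathcal J$ of general relativity. Diez and Rudolph [DR19] traced both facts to their Clebsch–Lagrange principle. For gravity they used the group
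$$\mathcal G=\mathrm{Diff}(\Sigma)\ltimes C^\infty(\Sigma),$$
whose Lie algebra consists of shifts and lapses. In their formulation the second factor acts trivially, and they remarked that the Hamiltonian constraint $\mathcal H$ seems to have no interpretation through symplectic reduction. The familiar obstacle is that the bracket
$$\{\mathcal H[N],\mathcal H[N']\}=\mathcal J[N'\operatorname{grad}_gN-N\operatorname{grad}_gN']$$
depends on the metric [BK72].

There are several known ways around this obstacle. One can enlarge the phase space by embedding variables [IK85] or by reference matter [BK95]. One can replace groups by groupoids and algebroids [BFW13, BSW23]; the search for a momentum map in that setting motivated the Hamiltonian Lie algebroids of [BW24]. One can also fix the time gauge to constant mean curvature (CMC) [Yo72, IM84, FM97], or trade it for conformal symmetry [GGK11].

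Closest to the present work is Kuchař's proposal to find embedding variables inside the ADM phase space [Ku72]. It is an instance of the local abelianization of regular first class constraints [HT92]. Torre [To92] observed that it cannot succeed at symmetric solutions, where the constraint set is singular [AMM82]. Hájíček and Kijowski [HK00] obtained such variables by covariant gauge fixing. Their extension off the constraint set rests on a Darboux–Weinstein argument, and such arguments are not generally available for weak symplectic forms on Fréchet spaces (see [DR24]).

In this paper we show that the Hamiltonian constraint does come from a symplectic reduction, by the very group $\mathcal G$. Fix a cosmological constant $\Lambda$ and a bounded interval $I=(\tau_-,\tau_+)$ with
$$t^2>3\Lambda\quad\text{for all }t\in\bar I. \tag{1.1}$$
Let $\mathcal C_I$ be the set of vacuum data whose mean curvature takes values in $I$ and whose maximal development contains Cauchy surfaces of constant mean curvature $\tau_-$ and $\tau_+$. Our main result, Theorem 5.1, provides canonical coordinates on an open neighborhood of $\mathcal C_I$ in the ADM phase space. In these coordinates the constraints are the momentum map of a cotangent lifted $\mathcal G$-action. The group acts on $\mathcal C_I$ itself, and two data lie on one orbit exactly when they determine the same spacetime. No bound on the derivatives of the mean curvature is required.

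The proof has four steps:

1. Following York, solve the Hamiltonian constraint for the volume form, which is conjugate to the mean curvature.
2. Show that evolution with prescribed mean curvature is well-posed even when the diffeomorphism constraint is violated.
3. Transport all data to one CMC value along straight lines in the space of mean curvature functions. As in the radial gauge of Yang–Mills theory, an integral along these lines removes the structure functions. The resulting formula replaces the Darboux theorem.
4. Prove that, for vacuum data, the transport never breaks down. The mean curvature behaves here like the vorticity of a planar ideal fluid.

The result has three limitations. The recombination of the constraints is nonlocal. Off the constraint set we obtain only a local group action. Finally, spacetimes without CMC Cauchy surfaces, which exist [CIP05], are not covered.

## 2 The constraints in York's variables

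Let $\Sigma$ be a closed connected three-manifold. All fields are smooth, and we use the calculus on Fréchet manifolds of [Ha82]. Cauchy surfaces are always smooth and spacelike.

### 2.1 The phase space

The ADM phase space $\mathcal P$ consists of pairs $(g,\pi)$ of a Riemannian metric and a symmetric contravariant tensor density. Its symplectic form is $\omega=d\theta$ with $\theta=\int\pi\cdot\delta g$, and Hamiltonian vector fields are defined by $\omega(X_F,\cdot)=-dF$. We write
$$\pi=(k-\tau g)^\sharp\mu,\qquad \tau=\operatorname{tr}_gk,\qquad \mu=\mathrm{vol}_g,$$
and denote trace-free parts by a small circle. Put
$$\rho=R_g+\tau^2-|k|^2-2\Lambda,\qquad j=\operatorname{div}k-d\tau,\qquad \mathcal H=-\rho\mu,\qquad \mathcal J=2j\mu .$$
Then $\mathcal J$ is the momentum map of $\mathrm{Diff}(\Sigma)$, with the signs of [DR19]. Square brackets denote smearing, as in $\mathcal H[N]=\int N\mathcal H$.

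Every point of the constraint set $\mathcal C=\{\mathcal J=0,\ \mathcal H=0\}$ has a maximal globally hyperbolic development $(M,\eta)$ with $\mathrm{Ric}_\eta=\Lambda\eta$, unique up to isometry [CG69]. In it, $k=\nabla\nu$ for the future unit normal $\nu$. Two data are *gauge equivalent* if their developments are related by an isometry preserving the time orientation.

For functions $N$ and $\psi$, define vector fields on $\mathcal P$ by
$$Z_N:\quad \dot g=2Nk,\qquad \dot k=\nabla^2N-N(\mathrm{Ric}_g+\tau k-2k\circ k-\Lambda g),$$
$$W_\psi:\quad \dot g=\tfrac23\psi g,\qquad \dot k=\tfrac23\psi k-\psi k^\circ .$$
The Hamiltonian vector field of $\mathcal H[N]$ differs from $Z_N$ only by a multiple of $N\rho g$ in $\dot k$. Hence the two agree wherever $\rho=0$. Let
$$L=-\Delta_g+|k|^2-\Lambda .$$
At every point of $\mathcal P$, the derivatives along $Z_N$ are
$$\begin{aligned}\dot\mu&=N\tau\mu, & \dot\rho&=-2N\tau\rho+2N\operatorname{div}j+4\langle j,dN\rangle,\\ \dot\tau&=-LN-N\rho, & \dot j&=-N\tau j+\tfrac12N\,d\rho+\rho\,dN .\end{aligned}\tag{2.1}$$
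The equations on the right are the contracted Bianchi identities. They are linear in $N$ and hold regardless of its sign. Along $W_\psi$, the usual conformal transformation laws give
$$\dot\mu=\psi\mu,\qquad \dot\tau=0,\qquad \dot\rho=\tfrac43L\psi-\tfrac23\psi\rho,\qquad \dot j=-\psi\bigl(j+\tfrac23d\tau\bigr).\tag{2.2}$$

### 2.2 Solving the Hamiltonian constraint

York's variables [Yo72] are
$$z=(\gamma,\varpi)=(\mu^{-2/3}g,\ \mu^{2/3}\pi^\circ),\qquad \tau,\qquad p=\tfrac43\mu .$$
Here $\gamma$ ranges over the space $\mathrm{Conf}$ of conformal structures, and $z\in T^*\mathrm{Conf}$. We have $\theta=\int\varpi\cdot\delta\gamma-\int\tau\,\delta p$. Thus $\mathcal P$ is equivariantly identified with the open subset $\{p>0\}$ of $T^*\mathrm{Conf}\times T^*C^\infty(\Sigma)$, and
$$\omega=\omega^\circ+d\!\int p\,\delta\tau,\qquad \mathcal J=\mathcal J^\circ(z)-p\,d\tau.\tag{2.3}$$
The form $\omega^\circ$ and the map $\mathcal J^\circ=2\mu\operatorname{div}k^\circ$ are the symplectic form and the momentum map of $T^*\mathrm{Conf}$. In these variables, $W_\psi$ fixes $z$ and $\tau$ and has $\dot p=\psi p$.

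Consider the set
$$\mathcal Z=\{(g,k):\ \rho=0,\ \tau^2>3\Lambda\text{ everywhere}\},$$
on which the diffeomorphism constraint is not imposed. On $\mathcal Z$ we have $|k|^2\ge\tau^2/3>\Lambda$, so $L$ is invertible.

We call a family of linear automorphisms of a space of smooth sections *regular* if the operators, their inverses and the transposes of both act on smooth sections and depend smoothly on the parameter.

**Lemma 2.1.** *The set $\mathcal Z$ is the graph of a smooth map $p=m(z,\tau)$ over an open set of pairs $(z,\tau)$. Over this open set, $p-m$ is obtained from $\mathcal H$ by a regular family of automorphisms.*

*Proof.* Let $(g_*,k_*)\in\mathcal Z$. Any point with the same $(z,\tau)$ has $g=\varphi^4g_*$ for some $\varphi>0$. Set $\kappa=\frac23\tau^2-2\Lambda>0$. Using $R_{g_*}=|k_*^\circ|^2-\kappa$, we find
$$\mathcal H=-\varphi\mu_*(-8\Delta_{g_*}+c)(\varphi-1),\qquad c=|k_*^\circ|^2\sum_{i=0}^7\varphi^{-i}+\kappa\sum_{i=1}^4\varphi^{i}>0 .$$
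So $\mathcal H=0$ only for $\varphi=1$, and the linearization in $\varphi$ is invertible there. The implicit function theorem in Sobolev spaces and elliptic regularity give the first claim. The second follows from the same formula and $p-m=m(1+\varphi+\dots+\varphi^5)(\varphi-1)$. ∎

From now on we use $(z,\tau)$ as coordinates on $\mathcal Z$.

### 2.3 Evolution with prescribed mean curvature

For $f\in C^\infty(\Sigma)$, define along $\mathcal Z$
$$Y_f=Z_N+W_\psi,\qquad LN=-f,\qquad L\psi=-\tfrac32N\operatorname{div}j-3\langle j,dN\rangle.\tag{2.4}$$
By (2.1) and (2.2), $Y_f$ is tangent to $\mathcal Z$, and along it
$$\dot\tau=f,\qquad \dot{\mathcal J}=-\psi\,m\,d\tau.\tag{2.5}$$
For a vector tangent to $\mathcal Z$, the pairing with $Z_N$ under $\omega$ vanishes, because $\mathcal H[N]=0$ on $\mathcal Z$. Writing $\beta$ for the restriction of $\omega$ to $\mathcal Z$, we therefore obtain from (2.3)
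$$\beta(Y_f,\cdot)=\int\psi\,m\,\delta\tau.\tag{2.6}$$

**Proposition 2.2.** *Through every $x\in\mathcal Z$ passes a unique maximal integral curve of $Y_f$. The set of $(s,x,f)$ for which it is defined is open, and the flow is smooth on this set.*

The proof is given in Appendix A.

Fix an integral curve, parametrized by $s$. For a one-form density $y$, let $\psi_s[y]$ solve the last equation of (2.4) with $j$ replaced by $y/2\mu_s$. By (2.5), the value of $\mathcal J$ along the curve solves
$$\dot y=-\psi_s[y]\,m_s\,d\tau_s.\tag{2.7}$$
The right-hand side is a pseudodifferential operator of order $-1$ applied to $y$. Thus (2.7) and its transpose are linear ordinary differential equations in every Sobolev space, and the solution operators form a regular family. In particular, a curve which meets $\mathcal C$ stays in $\mathcal C$. Along such a curve, $\psi=0$ and $Y_f=Z_N$.

## 3 The canonical transformation

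Fix a constant $\tau_0\in I$. Consider pairs $(\tilde z,\tau)$ such that $\tau$ takes values in $I$ and $(\tilde z,\tau_0)\in\mathcal Z$. Let $s\mapsto E_s(\tilde z,\tau)$ be the integral curve of $Y_{\tau-\tau_0}$ starting at $(\tilde z,\tau_0)$. Its mean curvature is
$$\tau_s=\tau_0+s(\tau-\tau_0).$$
Let $\mathcal O$ be the set of pairs for which the curve exists for $0\le s\le1$. By Proposition 2.2, $\mathcal O$ is open and $E_1$ is a diffeomorphism onto an open subset of $\mathcal Z$, with inverse given by the backward flow.

Let $\mathcal U_0\subset\mathcal P$ be the open set of all $(z,\tau,p)$ with $(z,\tau)=E_1(\tilde z,\tau)$ for some $(\tilde z,\tau)\in\mathcal O$. On it define
$$\Psi_0(z,\tau,p)=(\tilde z,\tau,\tilde p),\qquad \tilde p=p-m(z,\tau)+\int_0^1s\,\psi_s\,m_s\,ds,\tag{3.1}$$
where $\psi_s$ and $m_s$ are evaluated at $E_s(\tilde z,\tau)$.

**Proposition 3.1.** *The map $\Psi_0$ is a $\mathrm{Diff}(\Sigma)$-equivariant symplectomorphism onto an open subset of $T^*\mathrm{Conf}\times T^*C^\infty(\Sigma)$. Moreover,*
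$$\mathcal J=\mathcal J^\circ(\tilde z)-\tilde p\,d\tau\qquad\text{and}\qquad(\mathcal J,\tilde p)=A_0(\mathcal J,\mathcal H)\tag{3.2}$$
*for a regular family $A_0$ of automorphisms which preserve the first component.*

*Proof.* The difference $\tilde p-p$ depends only on $(z,\tau)$, so $\Psi_0$ is a diffeomorphism onto an open set. It is equivariant because $Y_f$ is natural in $(g,k,f)$ and the constant $\tau_0$ is invariant.

Since $\beta$ is closed and $\delta\tau_s=s\,\delta\tau$, Cartan's formula and (2.6) give
$$\frac{d}{ds}E_s^*\beta=d\!\int s\,\psi_s\,m_s\,\delta\tau .$$
We also have $E_0^*\beta=\omega^\circ$, and $\omega=\beta+d\int(p-m)\,\delta\tau$ by (2.3). Integrating over $s$, we obtain
$$\omega=\omega^\circ(\tilde z)+d\!\int\tilde p\,\delta\tau .$$
So $\Psi_0$ is symplectic.

For a one-form density $y_1$, let $y_s$ be the solution of (2.7) with this final value, and put
$$By_1=\int_0^1s\,\psi_s[y_s]\,m_s\,ds .$$
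Since $d\tau_s=s\,d\tau$, equation (2.7) gives $y_0=y_1+(By_1)\,d\tau$. Define $A_0$ as the following composition:

1. Replace $(y,h)$ by $(y,c)$, where $h\mapsto c$ is the automorphism of Lemma 2.1.
2. Replace $y$ by $y_1=y+c\,d\tau$.
3. Replace $c$ by $c'=c+By_1$.
4. Replace $y_1$ by $y_0$.
5. Replace $y_0$ by $y_0-c'\,d\tau$.

Each step is regular, and the final first component is $y$ again. Now start with $(y,h)=(\mathcal J,\mathcal H)$. Then $c=p-m$, and by (2.3) $y_1$ is the value of $\mathcal J$ at $E_1(\tilde z,\tau)$. Hence $c'=\tilde p$ and $y_0=\mathcal J^\circ(\tilde z)$. This proves both identities in (3.2). ∎

**Remark 3.2.** York's constraints $p-m$ do not commute. By (2.6), their brackets are measured by $\psi$, which is linear in $\mathcal J$. The integral in (3.1) corrects for this. The usual abelianization instead solves all four constraints for momenta. In York's variables that requires the coupled equations of the conformal method to be nondegenerate, which can fail far from CMC [Ma11]. In (3.1) only scalar operators with positive potential are inverted.

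## 4 Deformations of Cauchy surfaces

We now show that the domain of $\Psi_0$ is large. We begin with two classical facts, cf. [FM79] and [MT80].

**Lemma 4.1.** *Let $s\mapsto x_s$ be a smooth curve in $\mathcal C$ with velocity $Z_{N_s}$. Let $\iota_0\colon\Sigma\to M$ be the embedding into the maximal development of $x_0$. Then the $x_s$ are induced by a unique smooth family of Cauchy embeddings $\iota_s\colon\Sigma\to M$ with $\partial_s\iota_s=N_s\nu$.*

*Proof.* For small $s$, choose developments $\eta_s$ of $x_s$ on a fixed neighborhood of $\Sigma$, depending smoothly on $s$. The tensor $\partial_s\eta_s$ solves the linearized Einstein equations. It has the same linearized Cauchy data as $\mathcal L_X\eta_s$, for any $X$ equal to $N_s\nu$ on $\Sigma$.

By uniqueness for the linearized equations, $\partial_s\eta_s=\mathcal L_{X_s}\eta_s$ near $\Sigma$, with $X_s|_\Sigma=N_s\nu$. The field $X_s$ is obtained from a linear wave equation, so it is smooth in $s$. Integrating it gives local diffeomorphisms $\Phi_s$ with $\Phi_s^*\eta_0=\eta_s$, and we put $\iota_s=\Phi_s|_\Sigma$.

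Two such families differ by a path of isometries whose generator vanishes on a Cauchy surface, so they agree. The local families therefore patch together. ∎

**Lemma 4.2.** *Let $S_1,S_2\subset M$ be Cauchy surfaces whose mean curvatures $H_1,H_2$ take values in $\bar I$. If $S_2$ meets the chronological future of $S_1$, then $\min H_2<\max H_1$.*

*Proof.* Take a timelike geodesic of maximal length $b>0$ from $S_1$ to $S_2$, and evaluate $H_1,H_2$ at its endpoints. Apply the second variation formula to a parallel orthonormal frame of its normal bundle, multiplied by $e^{ar}$, where $r$ is proper time and $a=H_1/3$. This gives
$$e^{2ab}H_2\le H_1+(3a^2+\Lambda)\int_0^be^{2ar}dr .$$
By (1.1) we have $\Lambda<3a^2$, so the right-hand side is smaller than $e^{2ab}H_1$. ∎

In particular, $M$ contains at most one CMC Cauchy surface for each value in $\bar I$.

**Theorem 4.3.** *Suppose that the maximal development $M$ of $x\in\mathcal C$ contains Cauchy surfaces $\Sigma_\pm$ of constant mean curvature $\tau_\pm$. If the mean curvature $\tau$ of $x$ and the function $\tau+f$ take values in $\bar I$, then the integral curve of $Y_f$ through $x$ exists for $0\le s\le1$.*

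*Proof.* Suppose the curve exists on $[0,s_*)$ with $s_*\le1$. By Lemma 4.1, it is induced by embeddings $\iota_s$ with $\partial_s\iota_s=N_s\nu$. It suffices to show that these are uniformly spacelike embeddings which are bounded in every $C^r$. They then converge smoothly as $s\to s_*$, and Proposition 2.2 continues the curve.

Write $M=\mathbb R\times\Sigma$ with $\eta=-\ell^2dt^2+e_t$ [BS05], and write
$$\iota_s=(u_s\circ\phi_s,\ \phi_s),\qquad u_s\in C^\infty(\Sigma),\quad\phi_s\in\mathrm{Diff}(\Sigma).$$
The graph of $u_s$ has mean curvature $h_s=(\tau+sf)\circ\phi_s^{-1}$. Norms refer to a fixed background metric, and all constants below are independent of $s$.

*Estimates from the bound on $h_s$.* Since $h_s$ takes values in $\bar I$, Lemma 4.2 confines the graphs to the compact region between $\Sigma_+$ and $\Sigma_-$. By Lemma B.1, they are uniformly spacelike. The mean curvature equation for $u_s$ is then uniformly elliptic, in divergence form, and has bounded right-hand side. Hence $u_s$ is bounded in $C^{1,\alpha}$ for some $\alpha>0$ [GT, Theorem 13.1].

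In non-divergence form, the equation reads $a^{ab}D_aD_bu_s=F$, with
$$\|a^{ab}\|_{C^\alpha}+\|F\|_\infty\le C,\qquad \|F\|_{C^\alpha}\le C(1+\|h_s\|_{C^1}).$$
So $u_s$ is bounded in $W^{2,q}$ for every finite $q$.

The lapse satisfies $LN=-f$, and the potential of $L$ has a positive lower bound by (1.1). The maximum principle bounds $N$. Regarded as a function on the graph, $N$ solves an equation whose leading coefficients are bounded in $C^\alpha$ and whose other coefficients are bounded in every $L^q$. Therefore $N$ is bounded in $W^{2,q}$, and so in $C^1$.

*A logarithmic estimate.* We claim that
$$\|D^2u_s\|_\infty\le C\log\bigl(2+\|h_s\|_{C^1}\bigr).\tag{4.1}$$
Fix a point $x_0$, cut $u_s$ off in a chart around it, and freeze the coefficients at $x_0$. The Newtonian potential expresses $D^2u_s(x_0)$ as a singular integral of three terms, plus a multiple of their value at $x_0$.

- The terms produced by the cutoff are bounded in $C^\alpha$, so their contribution is bounded.
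- The term $(a^{ab}(x_0)-a^{ab})D_aD_bu_s$ contributes at most $C\int|x-x_0|^{\alpha-3}|D^2u_s|\,dx$. This is bounded, by Hölder's inequality with $q>3/\alpha$.
- For $F$, split the integral at radius $\varepsilon$. Its contribution is at most $C\varepsilon^\alpha\|F\|_{C^\alpha}+C(1+|\log\varepsilon|)\|F\|_\infty$.

The choice $\varepsilon^\alpha=(2+\|h_s\|_{C^1})^{-1}$ proves (4.1).

*Control of the labels.* We have $\partial_s\phi_s=b_s\circ\phi_s$, where $b_s$ is the spatial component of $N\nu$. It is the product of $N$ with a smooth function of $(x,u_s,Du_s)$, so
$$\|b_s\|_{C^1}\le C(1+\|D^2u_s\|_\infty).$$
Put $\Theta(s)=2+\|D\phi_s\|_\infty+\|D\phi_s^{-1}\|_\infty$. Then $\|h_s\|_{C^1}\le C\Theta(s)$, and (4.1) gives
$$\log\Theta(s)\le C+C\int_0^s\log\Theta(s')\,ds' .$$
By Gronwall's inequality, $\Theta$ is bounded.

*Higher derivatives.* Suppose $\phi_s^{\pm1}$ are bounded in $C^{r,\alpha}$, as we now know for $r=0$. Then so are $h_s$ and $f\circ\phi_s^{-1}$. Schauder estimates bound $u_s$ and then $N$ in $C^{r+2,\alpha}$. Thus $b_s$ is bounded in $C^{r+1,\alpha}$, and so are $\phi_s^{\pm1}$. Induction completes the proof. ∎

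**Remark 4.4.** The use of (4.1) is modeled on the regularity theory of the Euler equations [Yu63, BKM84]. The mean curvature is transported by a velocity field which is one derivative smoother, just like the vorticity in two dimensions.

## 5 The momentum map

### 5.1 The action of the gauge group

Let $\mathcal G$ act on $\mathcal Q=\mathrm{Conf}\times C^\infty(\Sigma)$ by
$$(\phi,f)\cdot(\gamma,\vartheta)=(\phi_*\gamma,\ \phi_*\vartheta+f).$$
Write points of $T^*\mathcal Q$ as $(\tilde z,\vartheta,P)$. The lifted action has the equivariant momentum map
$$J(\tilde z,\vartheta,P)=\bigl(\mathcal J^\circ(\tilde z)-P\,d\vartheta,\ P\bigr).$$
We can now state the main result.

**Theorem 5.1.** *Let $I$ satisfy (1.1). There are a $\mathrm{Diff}(\Sigma)$-invariant open set $\mathcal U\subset\mathcal P$ with $\mathcal U\cap\mathcal C=\mathcal C_I$, and a $\mathrm{Diff}(\Sigma)$-equivariant symplectomorphism $\Psi$ of $\mathcal U$ onto an open subset of $T^*\mathcal Q$, with the following properties.*

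*(i) For a regular family $A$ of automorphisms,*
$$J\circ\Psi=(\mathcal J,\widetilde{\mathcal H})=A(\mathcal J,\mathcal H).$$
*In particular, the zero set of $J\circ\Psi$ is $\mathcal C_I$.*

*(ii) The set $\Psi(\mathcal C_I)$ is $\mathcal G$-invariant, and the resulting action of $\mathcal G$ on $\mathcal C_I$ is proper.*

*(iii) Two points of $\mathcal C_I$ lie on the same orbit if and only if they are gauge equivalent. The stabilizer of a point is isomorphic to the group of isometries of its maximal development that preserve the time orientation.*

*Proof.* Let $\mathcal V\subset T^*\mathrm{Conf}$ be the set of $\tilde z$ such that $(\tilde z,\tau_0)\in\mathcal Z$ and the integral curves of $Y_{\tau_\pm-\tau_0}$ through this point exist for $0\le s\le1$. This set is open and $\mathrm{Diff}(\Sigma)$-invariant. Let $\mathcal U$ be the part of $\mathcal U_0$ where $\tilde z\in\mathcal V$.

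Choose a diffeomorphism $\chi\colon I\to\mathbb R$ and define
$$\Psi=(\tilde z,\vartheta,P),\qquad\vartheta=\chi(\tau),\qquad P=\widetilde{\mathcal H}=\tilde p/\chi'(\tau).$$
This is $\Psi_0$ followed by an equivariant cotangent lift, and $P\,d\vartheta=\tilde p\,d\tau$. Proposition 3.1 therefore gives the claims about $\Psi$ and the identity in (i).

If $x\in\mathcal U\cap\mathcal C$, the curves which join it to the constant mean curvatures $\tau_0$ and $\tau_\pm$ stay in $\mathcal C$. By Lemma 4.1 they are induced by Cauchy surfaces of the development of $x$. Hence $x\in\mathcal C_I$. Conversely, for $x\in\mathcal C_I$ these curves exist by Theorem 4.3, so $x\in\mathcal U$.

We claim that
$$\Psi(\mathcal C_I)=\{\tilde z\in\mathcal V:\mathcal J^\circ(\tilde z)=0\}\times C^\infty(\Sigma)\times\{0\}.\tag{5.1}$$
The inclusion "$\subset$" follows from (i). For the converse, let $\tilde z$ lie in the first factor and let $\vartheta$ be arbitrary. Then $(\tilde z,\tau_0)\in\mathcal C_I$. By Theorem 4.3, $E_1(\tilde z,\chi^{-1}(\vartheta))$ exists. It lies in $\mathcal C_I$ and is mapped by $\Psi$ to $(\tilde z,\vartheta,0)$.

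The set (5.1) is $\mathcal G$-invariant. The metric of $(\tilde z,\tau_0)$ depends continuously and equivariantly on $\tilde z$, and $\mathrm{Diff}(\Sigma)$ acts properly on metrics [Eb70]. Since $C^\infty(\Sigma)$ acts by translations of $\vartheta$, this proves (ii).

By (5.1), two points lie on one orbit exactly when their components $\tilde z$ are related by a diffeomorphism. By Lemmas 4.1 and 4.2, $(\tilde z,\tau_0)$ is the data induced on the unique Cauchy surface of constant mean curvature $\tau_0$ in the development. Every isometry preserving the time orientation maps this surface to its counterpart. Conversely, every isomorphism of the induced data extends uniquely to the maximal developments. This identifies the orbits. It also identifies the stabilizers, because $(\phi,f)$ fixes $(\tilde z,\vartheta,0)$ exactly when $\phi$ fixes $\tilde z$ and $f=\vartheta-\phi_*\vartheta$. ∎

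**Remark 5.2.** Suppose a spacetime has a Cauchy surface of constant mean curvature $\tau_0$ with $\tau_0^2>3\Lambda$. The flow of $Y_{\pm1}$ produces CMC surfaces for all nearby values, so the theorem applies to it for a suitable $I$. For $\Lambda=0$ the condition is $\tau_0\neq0$, and for $\Lambda<0$ it is void.

The proof also shows that $\mathcal G$ acts simply transitively on the Cauchy embeddings into this spacetime with mean curvature in $I$. If $\Lambda<0$ and every real CMC value occurs, we may take $I=\mathbb R$ in Section 3 and apply Theorem 4.3 on compact subintervals. Then $\mathcal G$ acts simply transitively on all Cauchy embeddings.

### 5.2 Clebsch–Hamilton picture and reduction by stages

Pulling back the infinitesimal action by $\Psi$, we obtain a Hamiltonian action of the Lie algebra of $\mathcal G$ on $\mathcal U$.

**Corollary 5.3.** *On all of $\mathcal U$, the constraints $\mathcal J$ and $\widetilde{\mathcal H}$ have smooth Hamiltonian vector fields and satisfy*
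$$\{\mathcal J[X],\mathcal J[Y]\}=-\mathcal J\bigl[[X,Y]\bigr],\qquad\{\mathcal J[X],\widetilde{\mathcal H}[f]\}=-\widetilde{\mathcal H}[X(f)],\qquad\{\widetilde{\mathcal H}[f],\widetilde{\mathcal H}[f']\}=0 .$$
*A curve $x(t)$ in $\mathcal U$ solves the ADM evolution and constraint equations for some lapse and shift if and only if*
$$\dot x+\xi(t)\cdot x=0,\qquad J(\Psi(x))=0$$
*for some curve $\xi(t)$ in the Lie algebra of $\mathcal G$. Here the lapse may have any sign.*

*Proof.* The brackets are those of the momentum map $J$. By Theorem 5.1(i),
$$\langle J\circ\Psi,\xi\rangle=\langle(\mathcal J,\mathcal H),A^T\xi\rangle .$$
On the constraint set the derivative of $A$ does not contribute to the differential of this function. So $\xi$ acts there as the Hamiltonian vector field of the ADM constraints smeared with $A^T\xi$. Since $A$ is regular, $A^T\xi$ runs through all smooth shifts and lapses. ∎

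These are the Clebsch–Hamilton equations of [DR19] with vanishing Clebsch–Hamiltonian, and all four constraints are now momentum map constraints. The corresponding action Lie algebroid over $\mathcal U$, with its trivial connection, is Hamiltonian in the sense of [BW24].

The semidirect product structure gives the reduction by stages
$$T^*\mathcal Q\ \xrightarrow{\ /\!/\,C^\infty(\Sigma)\ }\ T^*\mathrm{Conf}\ \xrightarrow{\ /\!/\,\mathrm{Diff}(\Sigma)\ }\ T^*\mathrm{Conf}\,/\!/\,\mathrm{Diff}(\Sigma).$$
The first stage imposes the Hamiltonian constraint and is regular. All singularities arise in the second. From (5.1) we read off the following.

**Corollary 5.4.** *The space of gauge equivalence classes in $\mathcal C_I$ is the symplectic quotient $(J\circ\Psi)^{-1}(0)/\mathcal G$. It is homeomorphic to an open subset of $T^*\mathrm{Conf}\,/\!/\,\mathrm{Diff}(\Sigma)$.*

**Remark 5.5.** The quotient is the reduced phase space known from CMC gauge fixing [IM84, FM97]. Theorem 5.1 adds the group action whose reduction produces it. There is no conflict with [To92], since the singular equation $\mathcal J^\circ=0$ is retained.

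Formula (5.1) also parametrizes $\mathcal C_I$ bijectively by a conformal class and a transverse traceless tensor, ranging over $\mathcal V$, together with an *arbitrary* mean curvature function with values in $I$. These are the free data of the conformal method, except that the first two are read off on the CMC surface.

## A Appendix: The Cauchy problem off the constraint set

We prove Proposition 2.2. The reduction adapts ideas of [AY99, AM03] to the case $j\ne0$.

**The reduced system.** Let $\partial$ be the covariant derivative of a fixed background metric, and put
$$\mathsf V(g)_i=g^{ab}\bigl(\partial_ag_{bi}-\tfrac12\partial_ig_{ab}\bigr).$$
Then
$$\mathrm{Ric}_g=-\tfrac12g^{ab}\partial_a\partial_bg+\operatorname{sym}\nabla\mathsf V(g)+Q(g,\partial g).$$
If $\dot g=2Nk+\frac23\psi g$, then
$$\partial_s\mathsf V(g)=2Nj+N\,d\tau+\mathsf Q,$$
where $\mathsf Q$ is algebraic in $g,\partial g,k,N,\partial N,\psi,\partial\psi$.

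Let $\mathsf t(s)=\tau(x)+sf$ be the prescribed mean curvature. We introduce independent one-forms $V$ and $\bar\jmath$, with initial values $\mathsf V(g)$ and $j$, and consider the system
$$\begin{aligned}(\dot g,\dot k)&=Z_N+W_\psi+\bigl(0,\ N\operatorname{sym}\nabla(\mathsf V(g)-V)\bigr),\\ \dot V&=2N\bar\jmath+N\,d\mathsf t+\mathsf Q,\\ \dot{\bar\jmath}&=-(N\tau+\psi)\bar\jmath-\tfrac23\psi\,d\mathsf t,\\ LN&=-f,\qquad L\psi=-\tfrac32N\operatorname{div}\bar\jmath-3\langle\bar\jmath,dN\rangle .\end{aligned}\tag{A.1}$$
As before, $\tau=\operatorname{tr}_gk$. By (2.1) and (2.2), every integral curve of $Y_f$ solves (A.1) with $V=\mathsf V(g)$ and $\bar\jmath=j$.

**Well-posedness.** Introduce a further unknown
$$\mathsf A_{aij}=\partial_ag_{ij}-g_{ai}V_j-g_{aj}V_i,$$
whose evolution equation is obtained by differentiating this formula. Use the formula to eliminate $\partial g$ everywhere, including in the two elliptic equations. The defect $\mathsf E$ of the formula satisfies $\dot{\mathsf E}=\frac23\psi\mathsf E$, so the enlarged system is equivalent to (A.1).

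For $U=(g,\mathsf A,k,V,\bar\jmath)$, the only terms containing derivatives of $U$ outside the elliptic equations are
$$\dot{\mathsf A}_a=2N\partial_ak+\dots,\qquad\dot k=\tfrac12Ng^{ab}\partial_a\mathsf A_b+\dots$$
This principal part is symmetric with respect to
$$g^{ab}\mathsf A_a\cdot\mathsf A_b+4|k|^2+|g|^2+|V|^2+|\bar\jmath|^2,$$
where the dot product and the norms are those of the background metric. The sign of $N$ plays no role.

Let $r\ge3$, and work on the open subset of $H^r$ where $g>0$ and $|k|^2>\Lambda$. There the operator $L$ is invertible by the maximum principle. Elliptic regularity shows that $U\mapsto(N,\psi)$ is smooth into $H^{r+2}\times H^{r+1}$. The remaining terms $\mathcal R(s,U)$ of the system contain at most two derivatives of $N$ and one of $\psi$. They therefore define a smooth map into $H^r$, and the Moser inequalities give
$$\|N\|_{r+2}+\|\psi\|_{r+1}+\|\mathcal R\|_r\le C_r(1+\|U\|_r).$$
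The constant $C_r$ depends on $f$ and $\mathsf t$, on $\|U\|_4$, and on positive lower bounds for $g$ and $|k|^2-\Lambda$.

Thus the nonlocal terms obey the same estimates as undifferentiated local terms. In the norms defined by the symmetrizer, we obtain
$$\frac d{ds}\|U\|_r^2\le C_r(1+\|U\|_r^2),\qquad\frac d{ds}\|U-U'\|_r^2\le C\|U-U'\|_r^2,$$
where the last constant also depends on the $H^{r+1}$ norms of the two solutions. The standard iteration for symmetric hyperbolic systems [Ka75] now gives unique local solutions, which stay smooth as long as they exist in $H^4$. The same estimates, with the evident terms for changes of $f$ and $\mathsf t$, give openness of the domain of existence and continuous dependence in $C^\infty$.

The difference of two solutions solves a linear symmetric hyperbolic system with nonlocal terms of order zero, whose coefficients depend smoothly on both solutions. Hence difference quotients converge in every $H^r$ to solutions of the linearized system, and these depend continuously on all data. Higher derivatives solve the same linear system with sources built from lower derivatives. Induction gives smooth dependence.

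**Consistency.** For a smooth solution of (A.1), put
$$a_0=\tau-\mathsf t,\qquad a_1=\mathsf V(g)-V,\qquad b_0=\rho-\operatorname{div}a_1,\qquad b_1=j-\bar\jmath+\tfrac12da_0 .$$
These quantities vanish initially. Write $\simeq$ for equality up to terms which are linear in $a_i,\nabla a_i,b_i$ with smooth coefficients. From (2.1), (2.2) and (A.1), we have exactly
$$\dot a_0=-Nb_0,\qquad\dot a_1=2Nb_1,$$
and furthermore
$$\dot\rho\simeq2N\operatorname{div}(j-\bar\jmath),\qquad\partial_s(j-\bar\jmath)\simeq\tfrac12N\,d\rho+\tfrac12N(\Delta a_1-d\operatorname{div}a_1).$$
Substituting the definitions of $b_0$ and $b_1$ yields
$$\dot b_0\simeq-N\Delta a_0,\qquad\dot b_1\simeq\tfrac12N\Delta a_1 .$$
After integration by parts, the top-order terms cancel in the derivative of
$$\mathcal E=\int\bigl(|a_0|^2+|a_1|^2+|\nabla a_0|^2+|\nabla a_1|^2+|b_0|^2+4|b_1|^2\bigr)\mu .$$
Hence $|\dot{\mathcal E}|\le C\mathcal E$, and $\mathcal E=0$. So $\tau=\mathsf t$, $V=\mathsf V(g)$, $\rho=0$ and $\bar\jmath=j$. As long as $\mathsf t^2>3\Lambda$, the solution is an integral curve of $Y_f$ in $\mathcal Z$. ∎

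## B Appendix: The gradient estimate

The following estimate goes back to Gerhardt [Ge83] and Bartnik [Ba84]. We include a proof, because it is essential here that no derivative of the mean curvature enters.

**Lemma B.1.** *Let $\eta=-\ell^2dt^2+e_t$ be an Einstein metric on $\mathbb R\times\Sigma$, and let $T=\ell^{-1}\partial_t$. On a spacelike graph over $\Sigma$ with mean curvature $H$, the tilt $v=-\eta(\nu,T)$ is bounded in terms of $\sup|H|$ and a compact region containing the graph.*

*Proof.* Derivatives and integrals refer to the induced metric. The tangential part $T^\top$ of $T$ satisfies $|T^\top|^2=v^2-1$ and $\nabla t=-T^\top/\ell$. Differentiating and using the Codazzi equation, we find
$$|\nabla v|\le v\|k\|_{\rm op}+Cv^2,\qquad|\Delta t|+|\operatorname{div}T^\top|\le Cv^2,$$
$$\Delta v=v|k|^2-dH(T^\top)+O(v^2|k|+v^3).$$
Since the trace of $k$ is bounded, $|k|^2\ge\frac54\|k\|_{\rm op}^2-C$. Consequently,
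$$\Delta\log v\ge\tfrac18|\nabla\log v|^2-Cv^2-v^{-1}dH(T^\top).$$

Put $w=ve^{\lambda t}$ and $y=\log w$. We have $|\nabla\log v|^2\ge\frac12\lambda^2|\nabla t|^2-|\nabla y|^2$. For a sufficiently large fixed $\lambda$, it follows that
$$\Delta y+\tfrac18|\nabla y|^2\ge v^2-C-v^{-1}dH(T^\top).$$
Multiply by $w^{q+1}$ with $q\ge0$, and integrate. After an integration by parts, the term containing $dH$ is at most
$$C\int w^{q+1}\bigl((q+1)|\nabla y|+v\bigr).$$
Young's inequality then gives
$$(q+1)\int w^{q+1}|\nabla y|^2+\int w^{q+1}v^2\le C(q+1)\int w^{q+1}.$$

Let $dx$ and $D$ refer to a fixed metric on $\Sigma$. The induced measure is comparable to $w^{-1}dx$, and $|Dy|\le C|\nabla y|$. The case $q=0$ bounds $\int w^2dx$. For $q\ge2$ we obtain
$$\int|Dw^{q/2}|^2dx\le Cq^2\int w^q\,dx .$$
The Sobolev inequality on $\Sigma$ and Moser iteration now bound $\sup w$. ∎
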